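\documentclass[10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,enumitem}
\setenumerate{label={\normalfont(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ediv}{\mathbin{|_e}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tw}[1]{\,\underline{#1}\,}

\title{A short proof of the avoidance basis theorem\\ for formulas with reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Currie, Mol, and Rampersad determined an $n$-avoidance basis for formulas with reversal for each $n\leq 3$, and showed that its highest avoidability index is $n+2$, attained by exactly one formula. We give a short proof that can be checked by hand. An argument about digraphs on three vertices replaces the computer enumeration of the bases, and one image of the paperfolding word avoids the seven most troublesome formulas simultaneously. We quote only the known bounds on the indices of the basis elements without reversal.
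\end{abstract}

\section{Preliminaries}

Our terminology is that of \cite{Bases}. Let $\Sigma$ be a set of \emph{variables}, and let $\Sigma^R=\{v^R\colon v\in\Sigma\}$, with $(v^R)^R=v$. A \emph{formula with reversal}, or just a \emph{formula}, is a finite set of words over $\Sigma\cup\Sigma^R$. These words are its \emph{fragments}, which we list separated by dots, and their factors are the \emph{factors} of the formula. A variable $v$ is \emph{two-way} if $v$ and $v^R$ both appear, and \emph{one-way} if not. Erasing every superscript $R$ from $\phi$ gives its \emph{flattening} $\phi^\flat$. A formula without superscripts is \emph{classical}.

Write $\widetilde{U}$ for the word $U$ read backwards. A factor $U$ of a word $w$ is \emph{reversible} if $\widetilde U$ is a factor of $w$ too. The formula $\phi$ \emph{occurs} in $w$ if some nonerasing morphism $f$ with $f(v^R)=\widetilde{f(v)}$ for all $v$ sends each fragment to a factor of $w$. Otherwise $w$ \emph{avoids} $\phi$. The formula is \emph{$k$-avoidable} if an infinite word on $k$ letters avoids it. By compactness, it makes no difference whether infinite words are one-sided or two-sided. The least such $k$ is the \emph{avoidability index} $\ind(\phi)$, and $\phi$ is \emph{unavoidable} if there is none. Reading each fragment backwards gives the \emph{mirror image} of $\phi$, which has the same index.

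A \emph{renaming} is a permutation of $\Sigma\cup\Sigma^R$ commuting with $v\mapsto v^R$. If a renaming sends every fragment of $\phi$ to a factor of $\psi$, then $\phi$ \emph{e-divides} $\psi$, and we write $\phi\ediv\psi$. Every word avoiding $\phi$ then avoids $\psi$. Put $\Sigma_1=\{x\}$, $\Sigma_2=\{x,y\}$, and $\Sigma_3=\{x,y,z\}$. A set of avoidable formulas over $\Sigma_n$ is an \emph{$n$-avoidance basis} if every avoidable formula over $\Sigma_n$ is e-divisible by a member, and no member e-divides another.

The following bounds for classical formulas are quoted in \cite{Bases} as well. They are the only results that we use without proof.

\begin{theorem}\label{Classical}\leavevmode
\begin{enumerate}
\item We have $\ind(xx)=3$ \textup{(Thue \cite{Thue})}, and $xyx\cdot yxy$ is $3$-avoidable \textup{(Cassaigne \cite{Cassaigne})}.
\item The formula $xy\cdot xz\cdot yx\cdot zx\cdot zy$ is $4$-avoidable \textup{(Baker, McNulty, and Taylor \cite{BMT})}.
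\item The formulas $xyzx\cdot yzxy\cdot zxyz$, \ $xyzyx\cdot zyxyz$, \ $xyzx\cdot yzxy\cdot zyz$, and $xyzx\cdot zxyz\cdot yzy$ are $4$-avoidable \textup{(Clark \cite{Clark}; see also \cite{Circular})}.
\end{enumerate}
\end{theorem}

\section{Introduction}

Avoidance bases were introduced by Clark \cite{Clark} in order to locate the classical formulas that are hardest to avoid. Currie, Mol, and Rampersad \cite{Bases} carried the notion over to formulas with reversal. Their set $\Phi_3$ consists of the $32$ formulas in the last column of Table~\ref{Templates}, where we have written out the mirror images that they list implicitly. The set $\Phi_1$ is row 1, and $\Phi_2$ consists of rows 1--4. Let
\[
\psi_0=xx,\qquad \psi_1=xyx\cdot y^R,\qquad \psi_2=xyzx\cdot y^R\cdot z^R.
\]
Our purpose is to give a simpler proof of their main result.

\begin{theorem}[Currie, Mol, and Rampersad \cite{Bases}]\label{Main}
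For $n\in\{1,2,3\}$, the set $\Phi_n$ is an $n$-avoidance basis for formulas with reversal. Its member $\psi_{n-1}$ has index $n+2$, and every other member has index at most $n+1$.
\end{theorem}

The existing proof relies on a computer in three places. First, the bases are verified in \cite{Bases} by an enumeration of formulas, supported by Clark's classical basis and by the characterization of unavoidable formulas in \cite{Unavoidable}. In Sections~\ref{TemplateSection} and~\ref{BasisSection} we replace all three by a direct argument on the digraph of factors of length $2$. As in \cite{Unavoidable}, we find occurrences by sending the two-way variables to single letters.

Second, the seven nonclassical formulas in rows 6 and 10 are shown in \cite{Bases} to be $4$-avoidable using two morphic words, structural lemmas of Clark, and a long case analysis with exhaustive searches. Ochem \cite{Ochem} later determined their exact indices, using morphic images of $(7/4)^+$-free words and computer checks of repetitions and of short occurrences. Domenech and Ochem \cite{Doubled} obtained related results by the same method. Theorem~\ref{Main} needs only the bound $4$, and Section~\ref{SevenSection} obtains it for all seven formulas at once, with no search. The idea of applying a morphism whose blocks are determined by either end comes from the use of $01/12/20/3$ in \cite{Bases}. We choose the morphism and the underlying word so that any two adjacent letters reveal the block boundaries.

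Third, the indices of $\psi_1$ and $\psi_2$ are taken from \cite{HighIndex}, where the lower bounds are found by backtracking and the upper bound for $\psi_2$ by the prover Walnut. We could quote these values too, but Section~\ref{PsiSection} proves them by hand.

\section{Templates for avoidance bases}\label{TemplateSection}

In this section and the next, all formulas are over $\Sigma_3$.

\begin{definition}
A \emph{template} is one of the marked classical formulas in the middle column of Table~\ref{Templates}. A formula $\phi$ \emph{contains} a template if, after a permutation of the variables, every fragment of the template is a factor of $\phi^\flat$, every underlined variable is two-way in $\phi$, and every unmarked variable of the template is one-way in $\phi$. Variables with a hat are unrestricted.
\end{definition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
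\begin{tabular}{rll}\toprule
Row & Template & Members of $\Phi_3$\\\midrule
1 & $\hat x\hat x$ & $xx$,\quad $xx^R$\\\midrule
2 & $xyx\cdot yxy$ & $xyx\cdot yxy$\\
3 & $x\tw{y}x$ & $xyx\cdot y^R$\\
4 & $\tw{x}\tw{y}\cdot\tw{y}\tw{x}$ & $xy\cdot yx\cdot x^R\cdot y^R$,\quad $xy\cdot yx^R\cdot y^R$,\quad $xy\cdot y^Rx^R$\\\midrule
5 & $xyzx\cdot yzxy\cdot zxyz$ & $xyzx\cdot yzxy\cdot zxyz$\\
6 & $xy\tw{z}x\cdot y\tw{z}xy$ & $xyzx\cdot yzxy\cdot z^R$,\quad $xyzx\cdot yz^Rxy$\\
7 & $x\tw{y}\tw{z}x$ & $xyzx\cdot y^R\cdot z^R$\\
8 & $\tw{x}\tw{y}\cdot\tw{y}\tw{z}\cdot\tw{z}\tw{x}$ & $xy\cdot yz\cdot zx\cdot x^R\cdot y^R\cdot z^R$,\quad $xy\cdot yz\cdot zx^R\cdot y^R\cdot z^R$,\\
 & & $xy\cdot yz\cdot z^Rx^R\cdot y^R$,\quad $xy^R\cdot yz^R\cdot zx^R$\\\midrule
9 & $\hat x\tw{y}\cdot\hat x\hat z\cdot\tw{y}\hat z$ & $xy\cdot xz\cdot yz\cdot y^R$,\quad $x^Ry\cdot xz\cdot yz\cdot y^R$,\quad $xy\cdot xz\cdot y^Rz$,\\
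 & & $xy\cdot xz\cdot yz^R\cdot y^R$,\quad $x^Ry^R\cdot xz\cdot yz$,\quad $xy\cdot x^Rz^R\cdot yz\cdot y^R$,\\
 & & $xy\cdot xz\cdot y^Rz^R$,\quad $xy\cdot x^Rz^R\cdot y^Rz$\\\midrule
10 & $x\hat yz\hat yx\cdot z\hat yx\hat yz$ & $xyzyx\cdot zyxyz$,\quad $xyzyx\cdot zyxy^Rz$,\quad $xyzyx\cdot zy^Rxyz$,\\
 & & $xyzyx\cdot zy^Rxy^Rz$,\quad $xyzy^Rx\cdot zyxy^Rz$,\quad $xyzy^Rx\cdot zy^Rxyz$\\\midrule
11 & $xyzx\cdot yzxy\cdot zyz$ & $xyzx\cdot yzxy\cdot zyz$\\
12 & $xyzx\cdot zxyz\cdot yzy$ & $xyzx\cdot zxyz\cdot yzy$\\
13 & $xy\cdot xz\cdot yx\cdot zx\cdot zy$ & $xy\cdot xz\cdot yx\cdot zx\cdot zy$\\\bottomrule
\end{tabular}
\caption{The set $\Phi_3$, arranged by template.}\label{Templates}
\end{table}

Up to permutations of the variables, taking mirror images exchanges templates 11 and 12 and fixes the others.

To \emph{realize} a template, put a superscript $R$ on any chosen appearances of its marked variables. Then, for each underlined variable $v$ that is still one-way, add whichever of $v,v^R$ is missing as a new fragment.

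\begin{lemma}\label{Realize}
Every realization of a template is a renaming of exactly one formula in its row. Hence a formula containing a template is e-divisible by a member of $\Phi_3$.
\end{lemma}

\begin{proof}
Outside row 10, each marked variable appears at most twice. Up to renaming, a realization is therefore classified by the set of variables whose two appearances have opposite orientations, taken up to the symmetries of the template. This gives $2,3,2,4,8$ classes in rows $1,4,6,8,9$, respectively, and one class in each remaining row, as listed. In row 10, record the orientations of $y$ in each fragment by two signs. Up to exchanging the fragments and changing all signs, the six possibilities are
\[
({+}{+},{+}{+}),\quad({+}{+},{+}{-}),\quad({+}{+},{-}{+}),\quad({+}{+},{-}{-}),\quad({+}{-},{+}{-}),\quad({+}{-},{-}{+}),
\]
again as listed.

If $\phi$ contains a template, rename so that its one-way variables carry no superscripts. For each fragment of the template, choose a factor of $\phi$ that flattens to it. These choices define a realization whose fragments are all factors of $\phi$.
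\end{proof}

Let $G(\phi)$ be the digraph on $\Sigma_3$ whose arcs are the factors of $\phi^\flat$ of length $2$. All cycles below are directed. A vertex $v$ of a $2$-cycle or $3$-cycle is a \emph{break} of that cycle if $v$ is one-way and the word read once around the cycle, from $v$ to $v$, is not a factor of $\phi^\flat$. For example, $x$ is a break of the cycle $x\to y\to z\to x$ if $x$ is one-way and $xyzx$ is not a factor of $\phi^\flat$. Sorting the cycles by their number of two-way vertices shows that
\begin{equation}\label{Breaks}
\text{$\phi$ contains one of templates 2--8}\iff\text{some $2$-cycle or $3$-cycle has no break.}
\end{equation}

\begin{lemma}\label{Antichain}
If $\phi,\phi'\in\Phi_3$ and $\phi\ediv\phi'$, then $\phi=\phi'$.
\end{lemma}

\begin{proof}
Each property below passes from $\phi$ to $\phi'$, and holds exactly in the rows shown.
\begin{center}
\begin{tabular}{ll}\toprule
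Property & Rows\\\midrule
a loop & 1\\
a $2$-cycle with no break & 2--4\\
a $3$-cycle with no break & 5--8\\
arcs $uv,vw,uw$, with $u,v,w$ distinct and $v$ two-way & 9\\
a factor of length $5$ & 10\\
a $3$-cycle, at least four arcs, and a factor of length $4$ & 11, 12\\
at least five arcs & 13\\\bottomrule
\end{tabular}
\end{center}
In rows 2--8, every variable either is two-way or appears twice in a fragment, but not both. Each alternative passes to $\phi'$, so the two formulas have equally many two-way variables. Rows 11 and 12 have the same digraph, which has no nontrivial automorphism, while $zyz$ appears only in row 11 and $yzy$ only in row 12. Thus $\phi$ and $\phi'$ lie in the same row.

In a row with several members, the fragments that are not single letters have a fixed number and a common length. The renaming therefore maps those of $\phi$ onto those of $\phi'$. These fragments determine a realization, so $\phi=\phi'$ by Lemma~\ref{Realize}.
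\end{proof}

\section{Verifying the avoidance bases}\label{BasisSection}

\begin{theorem}\label{NoTemplate}
A formula over $\Sigma_3$ that contains no template is unavoidable.
\end{theorem}

\begin{proof}
Let $a,b,c$ stand for letters, not necessarily distinct, and $U,V$ for nonempty words. In an infinite word on $k$ letters, every factor of length $2k+1$ contains some letter three times, and so contains a word $aUa$. One such word appears infinitely often, giving a factor $aUaVaUa$. In particular, there are also factors of each of the forms $abc$, $aUab$, and $abUab$.

Let $\phi$ contain no template, and rename so that its one-way variables carry no superscripts. In each line of Table~\ref{Maps}, the morphism $f$ sends the \emph{covering words} to factors of the word in the last column. It suffices to find a line such that every fragment of $\phi^\flat$ is a factor of a covering word, and every variable whose image involves $U$ or $V$ is one-way. Indeed, two-way variables are then sent to letters, so their superscripts have no effect.

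\begin{table}[ht]
\centering\small
\begin{tabular}{llcccl}\toprule
Line & Covering words & $f(x)$ & $f(y)$ & $f(z)$ & Images lie in\\\midrule
1a & $xyz$ & $a$ & $b$ & $c$ & $abc$\\
1b & $xz,\ yz$ & $a$ & $a$ & $b$ & $abc$\\
1c & $xy,\ xz$ & $a$ & $b$ & $b$ & $abc$\\
1d & $xyz,\ xz$ & $a$ & $bUa$ & $b$ & $abUab$\\\midrule
2a & $yxyz$ & $U$ & $a$ & $b$ & $aUab$\\
2b & $yxy,\ yxz$ & $U$ & $a$ & $a$ & $aUab$\\
2c & $yxyz,\ yxz$ & $aV$ & $aU$ & $a$ & $aUaVaUa$\\\midrule
3a & $xyx,\ xyz,\ zyx,\ zyz$ & $a$ & $U$ & $a$ & $aUab$\\
3b & $xyx,\ xyzyx$ & $a$ & $U$ & $aVa$ & $aUaVaUa$\\
3c & $yxyzyxy$ & $U$ & $a$ & $V$ & $aUaVaUa$\\\midrule
4a & $xyzxy$ & $a$ & $b$ & $U$ & $abUab$\\
4b & $yxyzxy$ & $U$ & $a$ & $Va$ & $aUaVaUa$\\
4c & $yxyz,\ yzxyz$ & $V$ & $a$ & $Ua$ & $aUaVaUa$\\
4d & $yx,\ zxyzx$ & $a$ & $V$ & $aU$ & $aUaVaUa$\\\bottomrule
\end{tabular}
\caption{Occurrences of the formulas that contain no template.}\label{Maps}
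\end{table}

Call a word \emph{absent} if it is not a factor of $\phi^\flat$. The fragments of $\phi^\flat$ are walks in $G=G(\phi)$. There are no loops by row 1, and every cycle has a break by \eqref{Breaks}. If $G$ had five arcs, we could take them to be $xy,xz,yx,zx,zy$. The paths $zxy$, $zyx$, and $xzy$ each have an arc from their first vertex to their last. Row 9 would thus make all three variables one-way, and $\phi$ would contain template 13. So $G$ has at most four arcs.

\medskip\noindent\textbf{Case 1:} $G$ has no cycle.

We may assume that the arcs are among $xz,xy,yz$. If $xz$, $xy$, or $yz$ is absent, use line 1a, 1b, or 1c, respectively. Otherwise $y$ is one-way by row 9, and line 1d applies.

\medskip\noindent\textbf{Case 2:} $G$ has exactly one $2$-cycle and no $3$-cycle.

Let the cycle be on $x,y$, with break $x$. The vertex $z$ cannot have both incoming and outgoing arcs. Passing to the mirror image if necessary, assume that no arc leaves $z$. Since $xyx$ is absent, every fragment is a factor of $yxyz$ or $yxz$. If $xz$ or $yz$ is absent, use line 2a or 2b, respectively. Otherwise $y$ is one-way by row 9, and line 2c applies.

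\medskip\noindent\textbf{Case 3:} $G$ has two $2$-cycles.

We may assume that the arcs are $xy,yx,yz,zy$. Choose a break of each cycle. Up to exchanging $x$ and $z$, there are three possibilities.

If both breaks are $y$, then $yxy$ and $yzy$ are absent. So $x$ and $z$ appear only at the ends of fragments, and line 3a applies. If the breaks are $y$ and $z$, then $yxy$ and $zyz$ are absent. So $x$ appears only at the ends of a fragment, the rest of which is a factor of $yzy$, and line 3b applies. If the breaks are $x$ and $z$, then $xyx$ and $zyz$ are absent, so the fragments are factors of $(xyzy)^\omega$. By row 10 and symmetry we may assume that $zyxyz$ is absent, and line 3c applies.

\medskip\noindent\textbf{Case 4:} $G$ has a $3$-cycle, say with arcs $xy,yz,zx$.

If there is no other arc, we may assume that $z$ is a break and use line 4a. Otherwise we may assume that the fourth arc is $yx$. By row 9, the arcs $yz,zx,yx$ make $z$ one-way. Taking the mirror image and exchanging $x$ with $y$ preserves $G$, so we may also assume that $x$ is a break of the $2$-cycle. Since $xyx$ is absent, $yx$ can appear only at the start of a fragment. Hence the fragments are factors of $y(xyz)^\omega$.

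If $zxyz$ or $xyzx$ is absent, use line 4b or 4c, respectively. If neither is absent, the break of the $3$-cycle is $y$. Then $y$ is one-way and $yzxy$ is absent. Also $yxy$ is absent, since $zxyz\cdot xyzx\cdot yxy$ is template 11 with its variables permuted. So no fragment contains $y$ twice, and line 4d applies.
\end{proof}

\begin{corollary}\label{Complete}
For $n\in\{1,2,3\}$, every avoidable formula over $\Sigma_n$ is e-divisible by a member of $\Phi_n$.
\end{corollary}

\begin{proof}
Theorem~\ref{NoTemplate} and Lemma~\ref{Realize} give an e-divisor in $\Phi_3$. As renamings are injective, this divisor has at most $n$ variables.
\end{proof}

We turn to the indices. Several rows are handled by the periodic words given in \cite{Bases}; the argument for row 9 is from \cite{Unavoidable}.

\begin{lemma}\label{Periodic}
The formula $xx^R$ is $2$-avoidable, the formulas in rows 4 and 9 are $3$-avoidable, and those in row 8 are $4$-avoidable.
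\end{lemma}

\begin{proof}
An image of $xx^R$ has two equal adjacent letters, so $(01)^\omega$ avoids $xx^R$. In $(012)^\omega$ and $(0123)^\omega$, the nonempty reversible factors are letters. An occurrence of a listed formula therefore sends its two-way variables to letters, and is also an occurrence of its flattening. Row 4 would give letters $a,b$ with $ab$ and $ba$ in $(012)^\omega$, and row 8 would give letters $a,b,c$ with $ab,bc,ca$ in $(0123)^\omega$. Both are impossible. For row 9 in $(012)^\omega$, we may assume $y\mapsto 1$. Then the image of $x$ ends in $0$ and that of $z$ begins with $2$, so the image of $xz$ contains $02$, a contradiction.
\end{proof}

\section{The formulas in rows 6 and 10 are $4$-avoidable}\label{SevenSection}

Let $\nu(n)$ be the exponent of $2$ in a nonzero integer $n$. For $n\geq1$, let $p_n\in\{1,3\}$ be the residue of $n/2^{\nu(n)}$ modulo $4$; this is the paperfolding sequence. Put $u_n=p_n$ for even $n$ and $u_n=p_n-1$ for odd $n$. Thus $u_n$ records exactly $p_n$ and the parity of $n$, and the letters of
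\[
\mathbf u=u_1u_2u_3\cdots=0121032101230321\cdots
\]
are alternately even and odd. This is the word of Baker, McNulty, and Taylor \cite{BMT}. The next lemma is known (see \cite{Cassaigne,Clark,Circular}), but a direct proof is short.

\begin{lemma}\label{Paperfolding}
If $A$ is nonempty and $B$ is any word, then $ABA$ and $BAB$ are not both factors of $\mathbf u$. In particular, $\mathbf u$ is square-free.
\end{lemma}

\begin{proof}
If $\nu(e)=\nu(n)+1$, then adding $e$ to $n$ changes its odd part by $2$ modulo $4$. Hence, for $e\neq0$,
\begin{equation}\label{Shift}
u_n=u_{n+e}\quad\Longrightarrow\quad \nu(e)\notin\{0,\nu(n)+1\}.
\end{equation}
Suppose that $ABA$ and $BAB$ appear in $\mathbf u$, and fix an appearance of each. By \eqref{Shift}, we have $\nu(|AB|)=k+1$ for some $k\geq0$. Call a position $n$ \emph{special} if $\nu(n)=k$, that is, if $n\equiv2^k\pmod{2^{k+1}}$. Applying \eqref{Shift} with $e=\pm|AB|$, we find no special position in the first $A$ of $ABA$, and none in the last $B$ of $BAB$.

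The prefix $AB$ of $ABA$ has length at least $2^{k+1}$, so $\nu$ takes each of the values $0,\dots,k$ on its positions. By \eqref{Shift}, the shift from this prefix to the suffix $AB$ of $BAB$ is a multiple of $2^{k+1}$, and so preserves special positions. Thus the prefix $AB$ has no special position at all, a contradiction.
\end{proof}

Define $h$ by $h(0)=01$, $h(1)=12$, $h(2)=23$, and $h(3)=30$, and let
\[
\mathbf w=h(\mathbf u)=01\,|\,12\,|\,23\,|\,12\,|\,01\,|\,30\,|\,23\,|\,12\,|\cdots.
\]
The images of letters are \emph{blocks}, and the boundaries between them are \emph{cuts}. A block is determined by its first letter, and also by its second.

\begin{lemma}\label{Cuts}
A factor of $\mathbf w$ of length at least $2$ is cut in the same places wherever it appears. A reversible factor contains no block, so it either has length at most $1$ or consists of two letters separated by a cut.
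\end{lemma}

\begin{proof}
For adjacent letters $ab$ of $\mathbf w$, the difference $b-a$ modulo $4$ is $1$ inside a block. Across a cut it is $u_{n+1}-u_n-1$, which is even. This locates the cuts. It also shows that the difference $3$, which a reversed block would have, never arises.
\end{proof}

\begin{theorem}\label{Uniform}
Let $X,Y$ be nonempty words, and let $P,Q$ be reversible factors of $\mathbf w$, possibly empty. If $P'\in\{P,\widetilde P\}$ and $Q'\in\{Q,\widetilde Q\}$, then $XPYQX$ and $YQ'XP'Y$ are not both factors of $\mathbf w$.
\end{theorem}

\begin{proof}
Suppose that both appear, and number the copies of $X$ and $Y$:
\[
X_1\,P\,Y_1\,Q\,X_2\qquad\text{and}\qquad Y_2\,Q'\,X_3\,P'\,Y_3.
\]
By Lemma~\ref{Cuts}, the words $X_1PY_1$ and $X_3P'Y_3$ are cut in the same places. Indeed, they are equal if $|P|\leq1$, and otherwise $P$ and $P'$ both have a cut in the middle. The same holds for $Y_1QX_2$ and $Y_2Q'X_3$. So the three copies of $X$ start at positions of the same parity, and so do the three copies of $Y$. Consequently, corresponding letters in these copies lie in equal blocks.

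Let $h(A)$ be the sequence of blocks meeting a copy of $X$. The word $A$ is nonempty and is the same for all three copies. No block meets both $X_1$ and $X_2$, since $Y$ is nonempty. Let $h(B)$ be the sequence of blocks lying entirely within $PY_1Q$. Then $ABA$ is a factor of $\mathbf u$.

Every block of $h(B)$ meets $Y_1$, because neither $P$ nor $Q$ contains a block. Comparing $X_1PY_1$ with $X_3P'Y_3$ now shows that the copy of $h(A)$ at $X_3$ is followed by $h(B)$. Comparing $Y_1QX_2$ with $Y_2Q'X_3$ shows that it is preceded by $h(B)$. Thus $BAB$ is a factor of $\mathbf u$, contradicting Lemma~\ref{Paperfolding}.
\end{proof}

\begin{corollary}\label{Seven}
The word $\mathbf w$ avoids all seven nonclassical formulas in rows 6 and 10.
\end{corollary}

\begin{proof}
Suppose that one of them occurs through $f$. Images of two-way variables are reversible, so Theorem~\ref{Uniform} gives a contradiction as follows. In row 6, take $X=f(x)$, $Y=f(y)$, $P$ empty, and $Q=f(z)$. In row 10, take $X=f(x)$ and $Y=f(z)$, with each of $P,Q,P',Q'$ equal to $f(y)$ or $f(y^R)$ as the formula prescribes.
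\end{proof}

\section{The formulas $xyx\cdot y^R$ and $xyzx\cdot y^R\cdot z^R$ have indices $4$ and $5$}\label{PsiSection}

Let $k\in\{1,2\}$. An occurrence of $\psi_k$ amounts to a factor $XY_1\cdots Y_kX$ in which all parts are nonempty and $Y_1,\dots,Y_k$ are reversible. We denote it by $(X,Y_1,\dots,Y_k,X)$. A \emph{run} is a maximal stretch of equal letters. Every factor of a run is reversible.

For the upper bound we follow \cite{HighIndex} in using runs whose letters cycle through the alphabet. Placing fixed run lengths $1$ and $2$ half a period apart is also a device from that paper. Choosing the other lengths from $\mathbf u$ lets us treat both formulas together.

\begin{theorem}\label{Upper}
For $k\in\{1,2\}$, the formula $\psi_k$ is $(k+3)$-avoidable.
\end{theorem}

\begin{proof}
Put $m=k+3$. The numbers $t_n=(p_n+1)/2$ and $s_n=1+(n\bmod2)$ lie in $\{1,2\}$ and together determine $u_n$. Put $\bar t_n=3-t_n$, and form $r_0r_1r_2\cdots$ by concatenating the following \emph{segments} of length $2m$:
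\[
t_n\,1\,s_n\,1^k\ \ \bar t_n\,2\,s_n\,2^k\qquad(n=1,2,\dots),
\]
where exponents denote repetition. Consider the word whose run number $i\geq0$ consists of $r_i$ copies of the letter $i\bmod m$. Each of its reversible factors lies within one run.

Suppose that it has an occurrence $(X,Y_1,\dots,Y_k,X)$. Say that the first $X$ meets runs $i,\dots,j$, and the second meets runs $i+d,\dots,j+d$. Then $m$ divides $d$, and $d>0$ because runs have length at most $2$. At most $k$ runs lie strictly between runs $j$ and $i+d$, so $j-i-1\geq d-m+1$. Comparing the copies of $X$ gives
\begin{equation}\label{Runs}
r_\ell=r_{\ell+d}\qquad(i<\ell<j).
\end{equation}

\noindent\textbf{Case 1:} $d=2mD$ for an integer $D$.

The range in \eqref{Runs} contains at least $2D-1$ consecutive members of each residue class modulo $m$. An index congruent to $2$ gives $s_n=s_{n+D}$ for some $n$, so $D$ is even. The indices congruent to $0$ meet at least $D$ consecutive segments, so $t_n=t_{n+D}$ for $D$ consecutive values of $n$. For these values $u_n=u_{n+D}$, which gives a square in $\mathbf u$, contrary to Lemma~\ref{Paperfolding}.

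\medskip\noindent\textbf{Case 2:} $d$ is an odd multiple of $m$.

Now $r_\ell=r_{\ell+d}$ requires $\ell\equiv0$ or $2\pmod m$, and this cannot hold for two consecutive indices. So \eqref{Runs} involves a single index $\ell$, and $d=m$. Exactly $k$ runs lie strictly between runs $j$ and $i+m$, and they must be $Y_1,\dots,Y_k$. Thus the first $X$ ends with a whole run and the second begins with one. It follows that
\[
r_{\ell-1}\geq r_{\ell-1+m},\qquad r_\ell=r_{\ell+m},\qquad r_{\ell+1}\leq r_{\ell+1+m}.
\]
Modulo $2m$, the first relation fails if $\ell\equiv2$, the second if $\ell\equiv0$, and the third if $\ell\equiv m$ or $m+2$.
\end{proof}

For the lower bound, we show that on $k+2$ letters the cyclic order of the runs is forced. Note that runs have length at most $k+1$ in any word avoiding $\psi_k$.

\begin{lemma}\label{aba}
A two-sided infinite word on four letters that avoids $\psi_2$ has no factor $aba$ with $a,b$ distinct letters.
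\end{lemma}

\begin{proof}
Extend an appearance of $aba$ to $p\,aba\,q^je$, where $p,q,e$ are letters, $j\geq1$, and $e\neq q$. The words $ab$, $ba$, and $aba$ are reversible, so each equality below would give the occurrence beside it:
\[
\begin{array}{ll@{\qquad}ll@{\qquad}ll}
p=a: & (a,a,b,a), & q=a: & (a,b,a,a), & p=q: & (p,ab,a,p),\\
e=p: & (p,aba,q^j,p), & e=a: & (a,ba,q^j,a), & e=b: & (b,a,q^j,b).
\end{array}
\]
As there are only four letters, we conclude that
\begin{equation}\label{Four}
p,a,q,e\text{ are distinct, and } b\in\{p,q\}.
\end{equation}
Exchanging $a$ and $b$ if necessary, we may therefore assume that $abab$ appears.

Let $c$ and $d$ be the letters before and after any appearance of $abab$. By \eqref{Four} for $bab$ we have $d\neq b$, and then \eqref{Four} for $aba$ shows that $a,b,c,d$ are distinct. By \eqref{Four} for $bab$ again, the run of $d$ is followed by $c$. Symmetrically, the run of $c$ on the left is preceded by $d$. So we have a factor
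\[
d^{j'}c^{i}\,abab\,d^{j}c^{i'}
\]
in which the four powers are whole runs.

The next letter is not $b$, because of $(b,d^j,c^{i'},b)$. Suppose that it is $d$. Then $i'=1$, because of $(d,c,c^{i'-1},d)$. By \eqref{Four} for $dcd$, we have $j=1$, and $b\,dcd$ is followed by $c$. By the previous paragraph applied to $dcdc$, the word $b\,dcdc$ is followed by $a$. This gives the occurrence $(ca,bab,dcd,ca)$.

Hence the next letter is $a$. We must have $i'>i$, because of $(c^{i'}a,bab,d^j,c^{i'}a)$. Symmetrically $j'>j$. But now $(d^jc^i,ab,ab,d^jc^i)$ is an occurrence.
\end{proof}

\begin{theorem}\label{Lower}
For $k\in\{1,2\}$, the formula $\psi_k$ is not $(k+2)$-avoidable.
\end{theorem}

\begin{proof}
Suppose that a two-sided infinite word on $q=k+2$ letters avoids $\psi_k$. Two runs of the same letter cannot have exactly $k$ runs between them. If $k=2$, they cannot have just one run between them either: a run of length $1$ is excluded by Lemma~\ref{aba}, and a longer run splits into two reversible factors. Thus any $q$ consecutive runs have distinct letters, and runs $i$ and $i+q$ always have the same letter.

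Let $r_i$ be the length of run $i$, and let $a,b$ be the letters of runs $i,i+1$. If $r_i\geq r_{i+q}$ and $r_{i+1}\leq r_{i+1+q}$, then two copies of $a^{r_{i+q}}b^{r_{i+1}}$ are separated by exactly $k$ runs, and $\psi_k$ occurs. So $r_i\geq r_{i+q}$ implies $r_{i+1}>r_{i+1+q}$. Starting from a run $i$ of maximum length, we obtain $r_j>r_{j+q}$ for every $j>i$. This is impossible for positive integers.
\end{proof}

\section{Conclusion}

We can now assemble the main result.

\begin{proof}[Proof of Theorem~\ref{Main}]
By Theorems~\ref{Classical}, \ref{Upper}, and~\ref{Lower}, the formulas $\psi_0,\psi_1,\psi_2$ have indices $3,4,5$. The other member of $\Phi_1$ is $2$-avoidable by Lemma~\ref{Periodic}. The members of $\Phi_2$ other than $\psi_1$ lie in rows 1, 2, and 4, and are $3$-avoidable by Theorem~\ref{Classical} and Lemma~\ref{Periodic}. Every member of $\Phi_3\setminus\Phi_2$ other than $\psi_2$ is $4$-avoidable: use Theorem~\ref{Classical} for the classical ones, Lemma~\ref{Periodic} for rows 8 and 9, and Corollary~\ref{Seven} for the rest. In particular all members are avoidable, so $\Phi_n$ is an $n$-avoidance basis by Corollary~\ref{Complete} and Lemma~\ref{Antichain}.
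\end{proof}

The proof also yields a criterion that can be applied by inspection: a formula with reversal on at most three variables is avoidable exactly when it contains a template from Table~\ref{Templates}. Restricting to classical formulas recovers Clark's $3$-avoidance basis. It would be interesting to know whether breaks of cycles can organize the case of four variables, which was left open in \cite{Bases}.

\end{document}
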